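\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[centering,top=3cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\calP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Av}{Av}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{hypH}{Hypothesis H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\nopagebreak\smallskip}

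\title[A short proof of conditioned stochastic stability]{A short proof of conditioned stochastic stability on uniformly expanding repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bassols Cornudella, Castro and Lamb showed that the equilibrium state of a uniformly expanding repeller is the zero-noise limit of quasi-ergodic measures of weighted random perturbations conditioned on survival. We give a short proof of their theorem in its global form, where the repeller need not be transitive. A volume estimate compares growth rates with topological pressure, and a pull-back argument shows that the leading eigenvalue is simple. One application of Jensen's inequality then yields both the quasi-ergodic measure and its zero-noise limit. No mixing assumption is needed. When the repeller lies in the interior of the survival region, the proof applies to $\mathcal C^1$ maps and continuous weights.
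\end{abstract}

\keywords{Conditioned stochastic stability; quasi-ergodic measures; topological pressure; expanding repellers}
\subjclass[2020]{37D35; 37D20; 60J05}

\maketitle
\tableofcontents

\section{Introduction}

Small noise gives a way of choosing among the many invariant measures of a chaotic map: one perturbs the map at random, computes the long-time statistics of the resulting Markov process, and lets the noise vanish. Near a repeller this procedure has to be modified, because the perturbed orbits eventually leave. The orbits that stay for a long time still have definite statistics, as Kantz and Grassberger observed in their study of chaotic transients~\cite{KG}.

Bassols Cornudella, Castro and Lamb~\cite{BCL} made this precise by conditioning the process on survival, and proved that the measures selected in this way are equilibrium states. In this paper we give a simpler proof of their main theorem.

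\subsection{Conditioned stochastic stability}

Let $X_n$ be a Markov process obtained from a map $T$ by random perturbations of size $\e$, killed at the time $\tau$ when it first leaves a compact set $Y$. Write $S_nh=\sum_{k<n}h(X_k)$. Given a \emph{weight} $\phi:Y\to\R$, a path of length $n$ is counted with the factor $e^{S_n\phi}$. For $\phi\le 0$ this amounts to additional killing, with probability $1-e^{\phi(x)}$ at the point $x$. A \emph{quasi-ergodic measure} is a probability measure $\nu_\e$ such that, for every bounded observable $h$,
\begin{equation}\label{eq:av-intro}
\Av_nh(x):=\frac{\E_x\big[e^{S_n\phi}\,\1_{\{\tau>n\}}\,\frac1nS_nh\big]}{\E_x\big[e^{S_n\phi}\,\1_{\{\tau>n\}}\big]}\xrightarrow{n\to\infty}\int h\,\dd\nu_\e
\quad\text{for $\nu_\e$-almost every $x$.}
\end{equation}
In the terminology of~\cite{BCL}, a weak$^*$ limit of $\nu_\e$ as $\e\to0$ is \emph{conditioned $e^\phi$-weighted stochastically stable} on $Y$.

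\subsection{Thermodynamic formalism and the main theorem}

The points that survive forever under $T$ form the set $\Lambda=\bigcap_{n\ge0}T^{-n}(Y)$. The \emph{pressure} of a continuous potential $u:\Lambda\to\R$ is
\begin{equation}\label{eq:pressure}
P(u)=\sup_m\Big(h_m(T)+\int u\,\dd m\Big),
\end{equation}
where $m$ ranges over the $T$-invariant probability measures on $\Lambda$ and $h_m(T)$ is the metric entropy. A maximiser is an \emph{equilibrium state} of $u$. The following statement contains~\cite[Theorem~B]{BCL}; Theorem~\ref{thm:main} is the detailed version.

\begin{thmA}
Let $T$ be $\mathcal C^1$ and let $\phi$ be continuous. Suppose that
\begin{enumerate}[label=(\arabic*)]
\item $T$ is uniformly expanding on $\Lambda$,
\item $\Lambda\subset\Int Y$, and
\item $\psi=\phi-\log|\det\dd T|$ has exactly one equilibrium state $\nu_0$ on $\Lambda$.
\end{enumerate}
Then for small $\e$ there is exactly one quasi-ergodic measure $\nu_\e$ on $Y$ whose support contains $\supp\nu_0$, and $\nu_\e\to\nu_0$ in the weak$^*$ topology as $\e\to0$.
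\end{thmA}

In~\cite[Theorem~B]{BCL}, the map is $\mathcal C^2$, the weight is H\"older and $\nu_0$ is mixing.

The proof rests on one inequality. Let $\lambda_\e$ be the exponential growth rate of the process with weight $\phi$, and let $r_\e(e^{th})$ be the rate with weight $\phi+th$. For the relevant starting points $x$, Jensen's inequality gives
\begin{equation}\label{eq:idea}
\limsup_{n\to\infty}\,t\Av_nh(x)\le\log r_\e(e^{th})-\log\lambda_\e\qquad\text{for all }t\in\R .
\end{equation}
For fixed $\e$, the right-hand side is differentiable at $t=0$, so the averages converge and $\nu_\e$ exists. As $\e\to0$, the right-hand side is asymptotically at most $P(\psi+th)-P(\psi)$. This is also differentiable at $t=0$, so $\nu_\e\to\nu_0$.

The first of these differentiability statements uses that $\lambda_\e$ is a simple eigenvalue, and here one has to deal with the fact that the process may be reducible. Uniqueness of $\nu_0$ implies that killing the process on a fixed small ball centred in $\supp\nu_0$ strictly lowers the growth rate. Any part of the state space with full growth rate therefore contains paths that return to this ball arbitrarily late. By expansion, a tiny change of the first noise variable steers such a path to any point of the ball. This is all the irreducibility that is needed.

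\subsection{Context of the proof}

The argument in~\cite{BCL} has three parts. On each transitive piece of $\Lambda$, invariant cones of H\"older densities give eigenfunctions that converge to those of Ruelle's operator. A graph of recurrent and transient regions then reduces the global problem to the local one. Finally, the quasi-ergodic limit comes from an analysis of the peripheral spectrum and its cyclic structure. The later work of Bassols Cornudella and Castro~\cite{BC} on hyperbolic sets of diffeomorphisms uses anisotropic Banach spaces, Keller--Liverani perturbation theory~\cite{KL} and filtrations. The proof below needs none of these tools, and has no separate local case. It does not recover the H\"older bounds on the quasi-stationary densities that~\cite{BCL} obtains along the way.

Most of its ingredients are known. The closest precedent is the work of Kifer~\cite{Kifer}, who proved that principal eigenvalues of small diffusion perturbations of hyperbolic flows converge to the topological pressure. The idea of reaching the stability of equilibrium states through the eigenvalue is his. The volume estimate of Section~\ref{sec:growth} is a version with noise of an argument of Bowen and Ruelle~\cite{BR}, and Lemma~\ref{lem:derivative} is a standard fact about pressure~\cite{Ruelle,Walters}. Identifying a limit by differentiating a tilted growth rate is the mechanism of the G\"artner--Ellis theorem~\cite{DZ}. For its connection with conditioned processes see~\cite{CD,GNW}, and see~\cite{AFGNV} for tilted operators in open systems with a spectral gap. The resolvent argument in Proposition~\ref{prop:simple} comes from classical Perron--Frobenius theory~\cite{Schaefer}. What we add is the treatment of reducibility in Section~\ref{sec:trapping}, and the observation that~\eqref{eq:idea} then settles both limits.

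\subsection{Outline}

Section~\ref{sec:setup} states the hypotheses and the main result, and explains how the theorems of~\cite{BCL} follow from it. Section~\ref{sec:consequences} contains three elementary lemmas. Section~\ref{sec:growth} compares growth rates with pressure. Section~\ref{sec:global} shows that the leading eigenvalue is simple and completes the proof.

\section{Setup, main result and examples}\label{sec:setup}

Let $E$ be a compact Riemannian manifold without boundary, with distance $d$ and volume $\rho$, and let $Y\subset E$ be compact. The cemetery state is $E\setminus Y$.

\begin{notation}
We write $B(x,\eta)$ for the closed ball and $A_\eta$ for the closed $\eta$-neighbourhood of a set $A$. Interiors are taken in $E$. The supremum norm is $\|\cdot\|$, and $\mu(f)=\int f\,\dd\mu$. In the phrase ``for small $\e$'', the threshold may depend on the quantities fixed before it.
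\end{notation}

\subsection{The deterministic dynamics}

Let $T$ be a $\mathcal C^1$ map from a neighbourhood of $Y$ to $E$, let $\phi\in\mathcal C^0(Y)$, and let $\Lambda=\bigcap_{n\ge0}T^{-n}(Y)$. The following is assumed throughout.

\begin{hypH}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every $x\in\Lambda$, the derivative $\dd T(x)$ is invertible and $\|\dd T(x)^{-1}\|<1$.
\item The potential $\psi=\phi-\log|\det\dd T|$ has exactly one equilibrium state $\nu_0$ on $\Lambda$. We put $R=\supp\nu_0$.
\item One of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\Lambda\subset\Int Y$;
\item $R\subset\Int Y$, the potential $\psi$ is H\"older, and $T^{-1}(\Lambda)\cap V=\Lambda$ for some neighbourhood $V$ of $\Lambda$.
\end{enumerate}
\end{enumerate}
\end{hypH}

Any uniformly expanding set satisfies (i) in an adapted metric, and changing the metric only adds a coboundary to $\psi$. Case (a) is the setting of Theorem~A. Case (b) allows $\Lambda$ to touch the boundary of $Y$. The two cases are distinguished only in Lemma~\ref{lem:returns}.

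A set $G\subset\Lambda$ is \emph{$(n,\eta)$-separated} if distinct $z,z'\in G$ satisfy $d(T^kz,T^kz')>\eta$ for some $0\le k<n$. For a compact set $K\subset\Lambda$ with $T(K)\subset K$ and a continuous function $u$, put
\[
Q_n(K,u,\eta)=\sup\Big\{\sum_{z\in G}e^{u(z)+\dots+u(T^{n-1}z)}:\ G\subset K\text{ is $(n,\eta)$-separated}\Big\}.
\]
We use the following textbook facts.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item \textup{(Variational principle~\cite[Chapter~9]{Walters}.)} As $\eta\downarrow0$, the number $\limsup_n\frac1n\log Q_n(K,u,\eta)$ increases to the supremum of $h_m(T)+m(u)$ over the invariant probability measures $m$ on $K$.
\item \textup{(\cite[Sections~9.2 and~10.1]{VO}.)} If $T|_\Lambda$ is expansive, then $m\mapsto h_m(T)$ is bounded and upper semicontinuous.
\item \textup{(\cite[Chapters~11 and~12]{VO}, \cite{PU}.)} Suppose that \textup{(i)} holds and $T^{-1}(\Lambda)\cap V=\Lambda$ for a neighbourhood $V$ of $\Lambda$. Then the closure of the periodic points of $T|_\Lambda$ is a finite disjoint union of compact invariant sets, the \emph{basic pieces}, and the support of any ergodic equilibrium state of a H\"older potential is a basic piece.
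\end{enumerate}
\end{theorem}

Part (3) is needed only in case (b). There it shows that $R$ is a basic piece, since a unique equilibrium state is ergodic.

\subsection{The random perturbations}

Equip $\Omega_\e=[-\e,\e]^\ell$ with normalised Lebesgue measure. For each $\e>0$, let $T_\w=F_\e(\w,\cdot)$, $\w\in\Omega_\e$, be maps from a neighbourhood of $Y$ to $E$ such that:
\begin{itemize}
\item $F_\e$ is $\mathcal C^1$ in $(\w,x)$, and $T_0=T$;
\item $\partial_\w F_\e(\w,x)$ is surjective for all $\w\in\Omega_\e$ and $x\in Y$;
\item as $\e\to0$, and uniformly in $\w\in\Omega_\e$, we have $T_\w\to T$ in $\mathcal C^0$ on $Y$ and in $\mathcal C^1$ on a fixed neighbourhood of $\Lambda$.
\end{itemize}
This includes the perturbations of~\cite[Section~2.2]{BCL}. The process is $X_{n+1}=T_{\w_n}(X_n)$, where the $\w_n$ are independent and uniform on $\Omega_\e$. For a Borel set $A\subset Y$, let $\tau_A=\min\{n\ge0:X_n\notin A\}$, and let $\tau=\tau_Y$. We denote by $\Av^A_nh(x)$ the quotient in~\eqref{eq:av-intro} with $\tau_A$ in place of $\tau$. For a bounded Borel function $f$ on $Y$, set
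\[
\calP_\e f(x)=e^{\phi(x)}\,\E_x\big[f(X_1)\1_{\{\tau>1\}}\big],\qquad x\in Y.
\]

\begin{definition}
A probability measure $\mu$ on $Y$ is \emph{quasi-stationary}, with \emph{growth rate} $\lambda>0$, if $\mu(\calP_\e f)=\lambda\mu(f)$ for all bounded Borel $f$. A probability measure $\nu$ on $A$ is \emph{quasi-ergodic on $A$} if, for each bounded Borel $h$, we have $\Av_n^Ah(x)\to\nu(h)$ for $\nu$-almost every $x$.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume Hypothesis~H, and let $\lambda_\e$ be the spectral radius of $\calP_\e$ on $L^\infty(Y,\rho)$. The following hold for small $\e$.
\begin{enumerate}[label=(\arabic*)]
\item There is exactly one quasi-stationary measure $\mu_\e$ on $Y$ with $R\subset\supp\mu_\e$.
\item Its growth rate is $\lambda_\e$, and $\log\lambda_\e\to P(\psi)$ as $\e\to0$.
\item The kernel of $\calP_\e-\lambda_\e$ in $L^\infty(Y,\rho)$ is spanned by a continuous eigenfunction $g_\e\ge0$ which is positive on $R$. We normalise it by $\mu_\e(g_\e)=1$ and put $\nu_\e=g_\e\mu_\e$.
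\item Let $A$ be one of the sets $\{g_\e>0\}\cap\supp\mu_\e$, $\{g_\e>0\}$ and $Y$. Then $\Av_n^Ah(x)\to\nu_\e(h)$ for every bounded Borel $h$ and every $x\in A$ with $g_\e(x)>0$. Hence $\nu_\e$ is quasi-ergodic on $A$, and it is the only such measure giving positive mass to $\{g_\e>0\}$.
\item $\nu_\e\to\nu_0$ in the weak$^*$ topology as $\e\to0$.
\end{enumerate}
\end{theorem}

Theorem~A follows, because $R\subset\supp\nu_\e$ and any measure whose support meets $R$ gives positive mass to $\{g_\e>0\}$.

\begin{remark}\label{rmk:comparison}
The detailed global theorem of~\cite[Section~2.3]{BCL} concerns a compact $M\subset E$, an open hole $U$ and the survivor set $\Lambda$ of $M\setminus U$. The process is killed outside the compact set $M_\delta\setminus U$. In that setting $\psi$ is H\"older, $\Lambda$ is an expanding repeller with $T^{-1}(\Lambda)\cap V=\Lambda$, and $\Lambda_\delta\subset M_\delta\setminus U$ for small $\delta$. The last inclusion is used throughout~\cite[Section~5]{BCL}; see also Section~\ref{ex:boundary}.

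For small $\delta$, the survivor set of $M_\delta\setminus U$ is again $\Lambda$. Indeed, fix a small $\eta$ with $\Lambda_{2\eta}\subset V$. These survivor sets decrease to $\Lambda$ as $\delta\downarrow0$, so they eventually lie in $\Lambda_\eta$. If the orbit of $x$ stays in $\Lambda_\eta$, pull back a point of $\Lambda\cap B(T^nx,\eta)$ by Lemma~\ref{lem:pullback}(2). The preimages lie in $V$, hence in $\Lambda$, so $d(x,\Lambda)\le\sigma^n\eta$ for every $n$.

Thus case (a) with $Y=M_\delta\setminus U$ gives the five assertions of that theorem and their extension to all of $M_\delta\setminus U$. Case (b) with $Y=M\setminus U$ gives its final assertion, which assumes $\supp\nu_0\subset\Int(M\setminus U)$. The mixing assumption made there for these two extensions is not needed. The local theorem of~\cite{BCL} is case (a) with $Y$ a small neighbourhood of a basic piece.
\end{remark}

\subsection{Examples}

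Two examples, both with $\phi=0$ and additive noise on a circle, explain the form of the statement.

\subsubsection{Two fixed points}
Let $Y$ consist of two small intervals centred at fixed points with derivatives $2$ and $3$. Hypothesis~H holds, and $\nu_0$ is the Dirac mass at the first point. The process cannot pass between the intervals, and Theorem~\ref{thm:main} applies to each of them. So there are at least two quasi-ergodic measures on $Y$, and uniqueness for $A=Y$ requires a restriction such as the one in (4).

\subsubsection{A fixed point on the boundary}\label{ex:boundary}
Let $Y=[0,1]$ and $T_\w(x)=2x+\w$ near $Y$, so that $\Lambda=\{0\}$ and $P(\psi)=-\log2$. By a change of variables, $\rho(\calP_\e^n1)$ is $2^{-n}$ times the probability that the backward chain $y\mapsto(y-\w)/2$, started uniformly in $Y$, stays in $Y$ for $n$ steps. After a time depending only on $\e$, this chain remains in $[-2\e,2\e]$. From there, three successive values $\w\ge\e/2$ make it negative. By~\eqref{eq:radius} below, $\lambda_\e\le\frac12(63/64)^{1/3}$. So (2) can fail if $R\not\subset\Int Y$.

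\section{First consequences of Hypothesis H}\label{sec:consequences}

A sequence $(x_k)$ is a \emph{$\delta$-pseudo-orbit} if $d(Tx_k,x_{k+1})\le\delta$ for all $k$. An \emph{$\e$-path} of length $n$ is a sequence $x_0,\dots,x_n$ in $Y$ with $x_{k+1}=T_{\w_k}(x_k)$ for some $\w_k\in\Omega_\e$. Given $\delta>0$, every $\e$-path is a $\delta$-pseudo-orbit for small $\e$.

\begin{lemma}\label{lem:compactness}
For all $\eta>0$ and $N\ge1$ there are $\delta>0$ and $L\ge N$ with the following property. For every $\delta$-pseudo-orbit $x_0,\dots,x_L$ in $Y$, some $z\in\Lambda$ satisfies $d(x_k,T^kz)\le\eta$ for $0\le k<N$.
\end{lemma}

\begin{proof}
Otherwise, choose a counterexample with $\delta=1/L$ for each $L\ge N$. A diagonal subsequence converges coordinatewise to an infinite $T$-orbit in $Y$. Its initial point lies in $\Lambda$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:pullback}
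There are $\sigma\in(0,1)$ and $\eta_0>0$ such that the following hold for small $\e$.
\begin{enumerate}[label=(\arabic*)]
\item Each $T_\w$ is injective, with invertible derivative, on each ball $B(z,2\eta_0)$ with $z\in\Lambda$.
\item Let $0\le a\le\eta\le\eta_0$, and let $x_0,\dots,x_n\in\Lambda_{\eta_0}$ and $\w_0,\dots,\w_{n-1}\in\Omega_\e$ satisfy $d(T_{\w_k}x_k,x_{k+1})\le(1-\sigma)a$. Then for each $y_n\in B(x_n,\eta)$ there are $y_0,\dots,y_{n-1}$ with
\[
T_{\w_k}(y_k)=y_{k+1}\qquad\text{and}\qquad d(y_k,x_k)\le a+\sigma^{n-k}(\eta-a)\le\eta .
\]
\item $T|_\Lambda$ is expansive: if $z,z'\in\Lambda$ and $d(T^kz,T^kz')\le\eta_0$ for all $k\ge0$, then $z=z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\sigma$ and $\eta_0$ so that $\|\dd T_\w(x)^{-1}\|\le\sigma$ on $\Lambda_{3\eta_0}$ for small $\e$. After decreasing $\eta_0$ and $\e$, the derivative of $T_\w$ on $B(z,2\eta_0)$, read in normal coordinates at $z\in\Lambda$ and $Tz$, is within $1/2$ of the expanding linear map $\dd T(z)$. This gives (1).

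Let $x\in\Lambda_{\eta_0}$ and $d(y',T_\w x)\le2\eta_0$. Lift a shortest geodesic from $T_\w x$ to $y'$ through $T_\w$, starting at $x$. Lifting multiplies length by at most $\sigma$, so the lift stays in $B(x,2\sigma\eta_0)\subset\Int\Lambda_{3\eta_0}$ and can be completed. Its endpoint $y$ satisfies $T_\w y=y'$ and $d(y,x)\le\sigma d(y',T_\w x)$. We may therefore choose the points in (2) by backward induction, with
\[
d(y_k,x_k)\le\sigma\, d(y_{k+1},x_{k+1})+(1-\sigma)a .
\]
This gives the stated bound.

For (3), apply (2) with zero noise, $a=0$, $\eta=\eta_0$, $x_k=T^kz$ and $y_n=T^nz'$. By (1), $y_k=T^kz'$ for all $k$. Hence $d(z,z')\le\sigma^n\eta_0$ for every $n$.
\end{proof}

The next lemma is the usual smoothing property of non-degenerate noise; compare~\cite[Section~3]{BCL}.

\begin{lemma}\label{lem:feller}
$\calP_\e$ defines a compact operator from $L^\infty(Y,\rho)$ to $\mathcal C^0(Y)$.
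\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem, it suffices to show that the law of $T_\w(x)$ is absolutely continuous and depends continuously on $x\in Y$ in total variation.

Fix $x_*\in Y$ and an interior point $\w_*$ of $\Omega_\e$. Split the coordinates as $\w=(\w',\w'')$ so that $\partial_{\w'}F_\e(\w_*,x_*)$ is invertible. For $x$ near $x_*$, the map $\Phi_x(\w)=(F_\e(\w,x),\w'')$ is a diffeomorphism on a fixed neighbourhood $O$ of $\w_*$. Let $u$ be continuous with compact support in $O$. The image of $u\,\dd\w$ under $\Phi_x$ has density $(u/|\det\dd\Phi_x|)\circ\Phi_x^{-1}$, which varies continuously with $x$ in $L^1$. Projecting to $E$, we see that the image of $u\,\dd\w$ under $F_\e(\cdot,x)$ is absolutely continuous, and is continuous at $x_*$ in total variation.

By a partition of unity, the same holds for every continuous $u$ with compact support in the interior of $\Omega_\e$. Such functions approximate the uniform density in $L^1$, and taking images does not increase total variation distance.
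\end{proof}

In particular, $\calP_\e$ has the same spectral radius on $L^\infty(Y,\rho)$ and on $\mathcal C^0(Y)$, and its eigenspaces for non-zero eigenvalues correspond bijectively. From now on we work on $\mathcal C^0(Y)$, where we use the following standard results.

\begin{theorem}\label{thm:spectral}
Let $K$ be a compact operator on $\mathcal C^0(Y)$.
\begin{enumerate}[label=(\arabic*)]
\item \textup{(Krein--Rutman~\cite[Theorem~4.1.4]{MN}.)} If $K$ is positive and has spectral radius $r>0$, then $Kf=rf$ for some non-zero $f\ge0$.
\item \textup{(Riesz--Schauder~\cite[Section~III.6]{Kato}.)} An eigenvalue $\lambda\ne0$ is a pole of $(s-K)^{-1}$. If $k$ is its order and $\Pi_0$ its spectral projection, then $(K-\lambda)^k\Pi_0=0$ and
\[
\lim_{s\to\lambda}(s-\lambda)^k(s-K)^{-1}=(K-\lambda)^{k-1}\Pi_0\ne0 .
\]
\item \textup{(\cite[Sections~II.2 and~VII.1]{Kato}.)} Let $K_t$ be a norm-analytic family with $K_0=K$, and let $\lambda\ne0$ be an eigenvalue of $K$ whose spectral projection is the rank-one operator $f\mapsto\mu(f)g$. For small $t$, the spectrum of $K_t$ in a fixed small disc about $\lambda$ is a single point, equal to $\lambda+t\mu(K_0'g)+O(t^2)$.
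\end{enumerate}
\end{theorem}

\begin{notation}
For a bounded Borel function $w\ge0$ on $Y$, let $\calP_{\e,w}f=\calP_\e(wf)$. This is a compact positive operator on $\mathcal C^0(Y)$, and
\[
\calP_{\e,w}^nf(x)=\E_x\big[e^{S_n\phi}\,\1_{\{\tau>n\}}\,w(X_1)\cdots w(X_n)\,f(X_n)\big].
\]
Its spectral radius $r_\e(w)$ is monotone and positively homogeneous in $w$, and $r_\e(1)=\lambda_\e$.
\end{notation}

The spectral radius can be computed from volumes:
\begin{equation}\label{eq:radius}
r_\e(w)=\lim_{n\to\infty}\|\calP_{\e,w}^n1\|^{1/n}=\lim_{n\to\infty}\rho(\calP_{\e,w}^n1)^{1/n}.
\end{equation}
The first equality is Gelfand's formula, and $\rho(\calP_{\e,w}^n1)\le\rho(Y)\|\calP_{\e,w}^n1\|$. Conversely, if $r_\e(w)>0$, take a Krein--Rutman eigenfunction $0\le f\le1$. Then $\rho(\calP_{\e,w}^n1)\ge r_\e(w)^n\rho(f)$, and $\rho(f)>0$ because $\calP_\e$ annihilates functions that vanish $\rho$-almost everywhere.

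\section{Growth rates and pressure}\label{sec:growth}

We first record what uniqueness of $\nu_0$ says about the pressure, and then compare the pressure with $r_\e$.

\begin{lemma}\label{lem:derivative}
For $h\in\mathcal C^0(Y)$, we have $P(\psi+th)=P(\psi)+t\nu_0(h)+o(t)$ as $t\to0$.
\end{lemma}

\begin{proof}
Entropy is upper semicontinuous by Lemma~\ref{lem:pullback}(3) and Theorem~\ref{thm:classical}(2). So $\psi+th$ has an equilibrium state $m_t$, and every accumulation point of $m_t$ as $t\to0$ is an equilibrium state of $\psi$. Hence $m_t\to\nu_0$. By~\eqref{eq:pressure},
\[
t\nu_0(h)\le P(\psi+th)-P(\psi)\le t\,m_t(h).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:pressure}
For every $h\in\mathcal C^0(Y)$,
\[
\limsup_{\e\to0}\log r_\e(e^h)\le P(\psi+h).
\]
Moreover, $\log\lambda_\e\to P(\psi)$ as $\e\to0$.
\end{proposition}

\begin{proof}
Fix $\kappa>0$. For any sufficiently small $\eta\le\eta_0$ we have $R_\eta\subset Y$ and, for small $\e$,
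\[
\big|(\phi+h)(x)-\log|\det\dd T_\w(x)|-(\psi+h)(z)\big|\le\kappa
\]
whenever $z\in\Lambda$, $x\in Y\cap B(z,2\eta)$ and $\w\in\Omega_\e$.

Fix the noise, so that each $X_k$ is a function of the initial point. Let $z_0,\dots,z_{n-1}\in\Lambda$, and let $D$ be a Borel set of initial points on which $X_k\in Y\cap B(z_k,2\eta)$ for $0\le k<n$. By Lemma~\ref{lem:pullback}(1), $X_n$ is injective on $D$, so $\rho(X_n(D))=\int_D|\det\dd X_n|\,\dd\rho$. Therefore
\begin{equation}\label{eq:volume}
\int_De^{S_n(\phi+h)}\,\dd\rho=\rho(X_n(D))\,\exp\Big(\sum_{k<n}(\psi+h)(z_k)+\theta\Big)\quad\text{for some }|\theta|\le n\kappa .
\end{equation}
Both bounds follow from this identity.

\step{1}{The upper bound.}
By Theorem~\ref{thm:classical}(1), there is $N$ with $Q_N(\Lambda,\psi+h,\eta)\le e^{N(P(\psi+h)+\kappa)}$. Let $G\subset\Lambda$ be a maximal $(N,\eta)$-separated set, and take $L$ from Lemma~\ref{lem:compactness}. By that lemma and the maximality of $G$, for small $\e$ the first $N$ points of any $\e$-path of length $L$ are within $2\eta$ of $z,\dots,T^{N-1}z$ for some $z\in G$.

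So if $\tau>jN+L$, then $X_0,\dots,X_{jN-1}$ are within $2\eta$ of a concatenation of $j$ such orbit segments. Apply~\eqref{eq:volume} to each concatenation, using $\rho(X_{jN}(D))\le\rho(E)$. Summing over $G^j$ and averaging over the noise gives
\[
\rho\big(\calP_{\e,e^h}^{\,jN+L}1\big)\le Ce^{jN\kappa}\,Q_N(\Lambda,\psi+h,\eta)^j\le Ce^{jN(P(\psi+h)+2\kappa)},
\]
where $C=\rho(E)e^{2\|h\|+L\|\phi+h\|}$. By~\eqref{eq:radius}, $\log r_\e(e^h)\le P(\psi+h)+2\kappa$ for small $\e$.

\step{2}{The lower bound for $h=0$.}
Let $\e$ be so small that $d(T_\w z,Tz)\le(1-\sigma)\eta$ on $\Lambda$, and fix the noise. For $z\in R$, let $D_z$ be the set of initial points with $d(X_k,T^kz)\le\eta$ for $0\le k\le n$. On $D_z$ we have $\tau>n$. Lemma~\ref{lem:pullback}(2) with $a=\eta$ shows that $X_n(D_z)=B(T^nz,\eta)$, and the volume of this ball is at least some $c(\eta)>0$.

The sets $D_z$ are disjoint when $z$ ranges over an $(n,2\eta)$-separated subset of $R$. Summing~\eqref{eq:volume} and averaging over the noise gives
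\[
\rho(\calP_\e^n1)\ge c(\eta)\,e^{-n\kappa}\,Q_n(R,\psi,2\eta).
\]
Hence $\liminf_{\e\to0}\log\lambda_\e\ge\limsup_n\frac1n\log Q_n(R,\psi,2\eta)-\kappa$. As $\eta\to0$, the right-hand side tends to $P(\psi)-\kappa$, by Theorem~\ref{thm:classical}(1) and because $\nu_0(R)=1$. Since $\kappa$ was arbitrary, the proof is complete.
\end{proof}

\section{The global problem}\label{sec:global}

\subsection{Returning paths and trapping sets}\label{sec:trapping}

The aim of this subsection is Proposition~\ref{prop:positive}, which takes the place of irreducibility. We first check that paths returning to a small ball stay where they can be pulled back without being killed.

\begin{lemma}\label{lem:returns}
There are constants $0<2\delta\le\eta\le\eta_0$ and a compact set $W$, with $R\subset W\subset\Lambda_{\eta_0}$ and $W_\eta\subset\Int Y$, such that the following holds for small $\e$. Every $\e$-path that starts and ends in the same ball $B(p,\delta)$, with $p\in R$, stays in $W$.
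\end{lemma}

\begin{proof}
Let $x_0,\dots,x_n$ be such a path, with $n\ge1$. For small $\e$, the periodic sequence $\bar x_k=x_{k\bmod n}$ is a $3\delta$-pseudo-orbit in $Y$. Given $\eta$, Lemma~\ref{lem:compactness} with $N=1$ shows that it lies in $\Lambda_\eta$ if $\delta$ is small enough. Also $x_n\in R_\delta$. In case (a), it therefore suffices to choose $\eta$ with $\Lambda_{2\eta}\subset\Int Y$ and put $W=\Lambda_\eta$.

In case (b), choose $\eta\le\eta_0/2$ such that $R_{2\eta}\subset\Int Y$, $\Lambda_{2\eta}\subset V$, and distinct basic pieces are more than $2\eta$ apart. Put $W=R_\eta$, and require also $3\delta\le(1-\sigma)\eta$. For each $j$, pull back a point of $\Lambda\cap B(\bar x_j,\eta)$ along $\bar x_0,\dots,\bar x_j$, using Lemma~\ref{lem:pullback}(2) with zero noise and $a=\eta$. The preimages lie in $V$, hence in $\Lambda$. Letting $j\to\infty$ along a subsequence, we obtain $z\in\Lambda$ with $d(T^kz,\bar x_k)\le\eta$ for all $k$. By Lemma~\ref{lem:pullback}(3), $T^nz=z$. Since $d(z,p)\le2\eta$, this periodic orbit lies in the basic piece $R$. So the path lies in $W$.
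\end{proof}

Fix $\delta$, $\eta$ and $W$ as in the lemma, and fix a finite cover $\mathcal B$ of $R$ by balls $B(p,\delta)$ with $p\in R$. None of these depends on $\e$.

\begin{definition}
A closed set $Z\subset Y$ is \emph{trapping} if $\calP_\e\1_{Y\setminus Z}=0$ on $Z$.
\end{definition}

\begin{lemma}\label{lem:steering}
Let $\e$ be small, let $Z$ be trapping and let $B\in\mathcal B$. Let $x_1=T_{\w_0}(x_0)$, where $x_0\in Z$ and $\w_0$ is an interior point of $\Omega_\e$. If there are arbitrarily long $\e$-paths in $W$ from $x_1$ to $B$, then $B\subset Z$.
\end{lemma}

\begin{proof}
If $y\in Z$ and $T_\w(y)\in\Int Y$, then $T_\w(y)\in Z$. Otherwise the process would jump from $y$ to the open set $(\Int Y)\setminus Z$ with positive probability.

Let $q\in B$, and let $x_1,\dots,x_n$ be one of the given paths. Since $d(q,x_n)\le2\delta\le\eta$, Lemma~\ref{lem:pullback}(2) with $a=0$ gives an $\e$-path $y_1,\dots,y_n=q$ in $W_\eta\subset\Int Y$ with $d(y_1,x_1)\le\sigma^{n-1}\eta$. As $\partial_\w F_\e(\w_0,x_0)$ is surjective, the set $\{T_\w(x_0):\w\in\Omega_\e\}$ is a neighbourhood of $x_1$. It therefore contains $y_1$ if $n$ is large. By the first paragraph, $y_1,\dots,y_n=q$ all lie in $Z$.
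\end{proof}

\begin{proposition}\label{prop:positive}
The following hold for small $\e$.
\begin{enumerate}[label=(\arabic*)]
\item Every non-zero continuous $g\ge0$ with $\calP_\e g=\lambda_\e g$ is positive on $R$.
\item Every quasi-stationary measure $\mu$ with growth rate $\lambda_\e$ satisfies $R\subset\supp\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are three steps.

\step{1}{For small $\e$, we have $r_\e(\1_{Y\setminus B})<\lambda_\e$ for all $B\in\mathcal B$.}
Let $h\ge0$ be continuous, zero outside $B$ and positive at the centre of $B$. Then $\nu_0(h)>0$, so Lemma~\ref{lem:derivative} gives $t>0$ with $P(\psi-th)<P(\psi)$. Since $\1_{Y\setminus B}\le e^{-th}$, the claim follows from Proposition~\ref{prop:pressure}.

As a consequence, for $0\le w\le1$ and non-zero $f\in\mathcal C^0(Y)$,
\begin{equation}\label{eq:nonvanishing}
\calP_{\e,w}f=\lambda_\e f\quad\Longrightarrow\quad wf\not\equiv0\text{ on each }B\in\mathcal B .
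\end{equation}
Indeed, if $wf$ vanished on $B$, then $\lambda_\e\le r_\e(w\1_{Y\setminus B})\le r_\e(\1_{Y\setminus B})$.

\step{2}{Proof of \textup{(1)}.}
The set $Z=\{g=0\}$ is trapping, because $\calP_\e g=0$ on $Z$. Suppose that $x_0\in R\cap Z$. The $T$-orbit of $x_0$ stays in $R\subset W$ and visits some $B\in\mathcal B$ infinitely often. Lemma~\ref{lem:steering} with $\w_0=0$ gives $g=0$ on $B$, contrary to~\eqref{eq:nonvanishing}.

\step{3}{Proof of \textup{(2)}.}
The set $Z=\supp\mu$ is trapping, because the continuous function $\calP_\e\1_{Y\setminus Z}\ge0$ has $\mu$-integral $\lambda_\e\mu(Y\setminus Z)=0$. Also $\mu(\calP_{\e,\1_Z}^n1)=\lambda_\e^n$, so $r_\e(\1_Z)=\lambda_\e$. Let $0\le f\le1$ be a Krein--Rutman eigenfunction of $\calP_{\e,\1_Z}$.

Fix $B\in\mathcal B$. By~\eqref{eq:nonvanishing}, there is $x_0\in Z\cap B$ with $f(x_0)>0$. The eigenvalue equation at $x_0$ gives an interior point $\w_0$ of $\Omega_\e$ such that $x_1=T_{\w_0}(x_0)\in Y$ and $f(x_1)>0$. Suppose that, for some $n_0$, no $\e$-path from $x_1$ of length greater than $n_0$ ends in $B$. Then, by Step~1,
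\[
\lambda_\e^{n_0+n}f(x_1)\le\calP_\e^{n_0+n}1(x_1)=\calP_\e^{n_0}\big(\calP_{\e,\1_{Y\setminus B}}^n1\big)(x_1)=o(\lambda_\e^n),
\]
which is impossible. So there are arbitrarily long $\e$-paths from $x_1$ to $B$. With $x_0$ prefixed they start and end in $B$, so they stay in $W$ by Lemma~\ref{lem:returns}. Lemma~\ref{lem:steering} gives $B\subset Z$. These balls cover $R$.
\end{proof}

\subsection{The leading eigenvalue}

\begin{proposition}\label{prop:simple}
For small $\e$, the spectral projection of $\calP_\e$ at $\lambda_\e$ is
\[
\Pi f=\lim_{s\downarrow\lambda_\e}(s-\lambda_\e)(s-\calP_\e)^{-1}f=\mu_\e(f)\,g_\e .
\]
Here $g_\e\ge0$ is a continuous eigenfunction, $\mu_\e$ is a quasi-stationary measure with growth rate $\lambda_\e$, and $\mu_\e(g_\e)=1$.
\end{proposition}

\begin{proof}
We omit the index $\e$. By Proposition~\ref{prop:pressure}, $\lambda>0$. By Theorem~\ref{thm:spectral}, it is a pole of the resolvent, of some order $k\ge1$. The operator
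\[
\Pi=\lim_{s\downarrow\lambda}(s-\lambda)^k\sum_{n\ge0}s^{-n-1}\calP^n=(\calP-\lambda)^{k-1}\Pi_0
\]
is positive and non-zero, and $\calP\Pi=\Pi\calP=\lambda\Pi$. So $g=\Pi1$ is a non-zero, non-negative eigenfunction.

Fix $p\in R$. By Proposition~\ref{prop:positive}(1), $g(p)>0$. Hence $\mu(f)=\Pi f(p)/g(p)$ defines a quasi-stationary measure with growth rate $\lambda$. By Proposition~\ref{prop:positive}(2), $p\in\supp\mu$, so $\Pi^21(p)=g(p)\mu(g)>0$. If $k\ge2$, then $\Pi^2=(\calP-\lambda)^{2k-2}\Pi_0=0$. Thus $k=1$, the operator $\Pi=\Pi_0$ projects onto $\ker(\calP-\lambda)$, and $\mu\circ\Pi=\mu$.

Suppose that $\calP f=\lambda f$ and $f(p)=0$. The function $u=\Pi|f|$ satisfies $u\ge|\Pi f|=|f|$ and $\mu(u)=\mu(|f|)$, so $u=|f|$ on $\supp\mu$. In particular $u(p)=0$. Proposition~\ref{prop:positive}(1) forces $u=0$, and hence $f=0$. So $\ker(\calP-\lambda)$ is spanned by $g$. Evaluating at $p$ gives $\Pi f=\mu(f)g$ for all $f$, and $\Pi g=g$ gives $\mu(g)=1$.
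\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $g_\e$ and $\mu_\e$ from Proposition~\ref{prop:simple}. Propositions~\ref{prop:pressure}, \ref{prop:positive} and~\ref{prop:simple} give (2), (3) and the existence part of (1).

Let $\mu$ be quasi-stationary with growth rate $\lambda$ and $R\subset\supp\mu$. Then $\mu(g_\e)>0$ and $\lambda\mu(g_\e)=\mu(\calP_\e g_\e)=\lambda_\e\mu(g_\e)$, so $\lambda=\lambda_\e$. The resolvent formula for $\Pi$ gives $\mu=\mu\circ\Pi=\mu(g_\e)\mu_\e$. Hence $\mu=\mu_\e$, which proves (1).

For the remaining items, let $A$ and $x$ be as in (4), and let $h$ be bounded and Borel.

\step{1}{For every $t\in\R$,}
\begin{equation}\label{eq:jensen}
\limsup_{n\to\infty}\,t\Av_n^Ah(x)\le\log r_\e(e^{th})-\log\lambda_\e .
\end{equation}
We have $\calP_{\e,\1_A}^ng_\e(x)=\lambda_\e^ng_\e(x)$. For $A=Y$ and $A=\{g_\e>0\}$, this holds because $\1_Ag_\e=g_\e$. For the remaining choice of $A$, it holds because $\1_Ag_\e=g_\e$ on the trapping set $\supp\mu_\e$, which contains $x$. Consequently
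\[
\E_x\big[e^{S_n\phi}\1_{\{\tau_A>n\}}\big]\ge\lambda_\e^n\,g_\e(x)/\|g_\e\|>0 .
\]
By Jensen's inequality,
\[
\exp\big(nt\Av_n^Ah(x)\big)\le\frac{\E_x\big[e^{S_n\phi+tS_nh}\1_{\{\tau_A>n\}}\big]}{\E_x\big[e^{S_n\phi}\1_{\{\tau_A>n\}}\big]}\le\frac{e^{2\|th\|}\|g_\e\|}{g_\e(x)}\cdot\frac{\|\calP_{\e,e^{th}}^n1\|}{\lambda_\e^n}.
\]
Take logarithms, divide by $n$ and use~\eqref{eq:radius}.

\step{2}{The limit $n\to\infty$.}
Fix $\e$. The family $t\mapsto\calP_{\e,e^{th}}$ is norm-analytic. For real $t$, the number $r_\e(e^{th})$ is an eigenvalue, by Theorem~\ref{thm:spectral}(1), and it lies between $e^{-\|th\|}\lambda_\e$ and $e^{\|th\|}\lambda_\e$. For small $t$ it is therefore the eigenvalue described in Theorem~\ref{thm:spectral}(3). Since $\mu_\e(\calP_\e(hg_\e))=\lambda_\e\nu_\e(h)$, we obtain
\[
\log r_\e(e^{th})-\log\lambda_\e=t\nu_\e(h)+O(t^2).
\]
Divide~\eqref{eq:jensen} by $|t|$ and let $t\to0$ from each side. This gives $\Av_n^Ah(x)\to\nu_\e(h)$.

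The measure $\nu_\e$ is carried by $A\cap\{g_\e>0\}$, so it is quasi-ergodic on $A$. Suppose that $\nu$ is quasi-ergodic on $A$ and gives positive mass to $\{g_\e>0\}$. For each $h$, there is then a point at which $\Av_n^Ah$ converges to both $\nu(h)$ and $\nu_\e(h)$. Hence $\nu=\nu_\e$, which proves (4).

\step{3}{The limit $\e\to0$.}
By Step~2, the left-hand side of~\eqref{eq:jensen} equals $t\nu_\e(h)$. For continuous $h$, Proposition~\ref{prop:pressure} and Lemma~\ref{lem:derivative} therefore give
\[
\limsup_{\e\to0}\,t\nu_\e(h)\le P(\psi+th)-P(\psi)=t\nu_0(h)+o(t).
\]
Divide by $|t|$ and let $t\to0$ from each side once more. This gives $\nu_\e(h)\to\nu_0(h)$, which is (5).
\end{proof}

\end{document}
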